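\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Invariant Measures and Stationary Solutions of the 2D Euler Equations]{High Regularity Invariant Measures for the 2D Euler Equations: Mass of the Stationary Solutions and Growth of Sobolev Norms}
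\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the invariant measures for the two-dimensional Euler equations on $H^s$, $s>2$, that Latocca obtained as inviscid limits of randomly forced hyper-viscous equations. They have no atoms, and the mass they give to the set of stationary solutions was unknown. We prove that this mass is positive, although every Fourier mode is forced, if $s>7/2$, the torus is a non-square rectangle, and the root mean square wave number of the noise is smaller than the first wave number in the short direction. Under a stronger condition on the noise, the mass tends to $1$ exponentially fast as $s\to\infty$. The proof rests on a rigidity theorem for time-dependent solutions near Kolmogorov flows. For all $s>2$ and all rectangular tori, the square included, we also show that each limit measure charges every interval of energies, and we lower the almost sure growth exponent of the $H^s$ norm from $1$ to $1/2$.
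\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Euler equations}
Let $0<\ell\le1$ and $\T^2_\ell=(\R/2\pi\ell\Z)\times(\R/2\pi\Z)$, with coordinates $(x,y)$. We consider
\begin{equation}\label{euler}\tag{E}
\partial_tu+u\cdot\nabla u+\nabla p=0\,,\qquad\nabla\cdot u=0\qquad\text{on }\T_\ell^2\,,
\end{equation}
in the Sobolev space $H^s$ of divergence-free fields with zero mean. For $s>2$ these equations define a global continuous flow $\Phi_t$ on $H^s$, see~\cite{Wol,BKM,KP}. The flow preserves the $L^\infty$ norm of the vorticity $\xi=\nabla\wedge u$, as well as the energy and the enstrophy
\[
E(u)=\|u\|_{L^2}^2\,,\qquad Z(u)=\|\xi\|_{L^2}^2\,.
\]
We denote by $\cS$ the space of \emph{shear flows} $u=(U(y),0)$. They are stationary solutions of~\eqref{euler}.

\subsection{Main results}

\subsubsection{Invariant measures for~\eqref{euler}}
Let $(e_n)$, $n\in(\ell^{-1}\Z\times\Z)\setminus\{0\}$, be the real trigonometric orthonormal basis of divergence-free fields, so that $-\Delta e_n=|n|^2e_n$. Adapting Kuksin's fluctuation-dissipation method~\cite{Kuk}, Latocca~\cite{Lat} approximates~\eqref{euler} by
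\begin{equation}\label{spde}
\mathrm{d}u+\big(\nu(-\Delta)^{s-1}u+\mathbf{P}(u\cdot\nabla u)\big)\dd t=\sqrt\nu\sum_n\phi_ne_n\dd\beta_n\,.
\end{equation}
Here $\mathbf P$ is the Leray projector, the $\beta_n$ are independent Brownian motions and $\phi_n\in\R$. We set $\cB_k=\sum_n|n|^{2k}\phi_n^2$, we always assume $0<\cB_{2s-1}<\infty$, and we denote by
\[
\kappa\coloneqq\cB_1/\cB_0
\]
the mean square wave number of the noise. The noise is \emph{non-degenerate} if $\phi_n\ne0$ for all $n$; in that case $\kappa>1$. A \emph{limit measure} is a weak limit in $H^1$ of stationary measures $\mu_\nu$ of~\eqref{spde} along a sequence $\nu\to0$.

The main theorem of~\cite{Lat} shows that limit measures are invariant for~\eqref{euler}, have a finite non-zero second moment in $H^s$ and, for non-degenerate noise, have no atoms. A superposition of countably many of them, with different noises, charges large data. The absence of atoms means that each stationary solution is negligible. The main question left open in~\cite{Lat} is what happens to the \emph{set} of stationary solutions, and one could hope that it is negligible as well. We show that this is false in general.

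\begin{theorem}\label{main}
Let $s>2$, let the noise be non-degenerate and let $\mu$ be any limit measure. Let $I\subset(0,\infty)$ be any non-empty open interval.
\begin{enumerate}[label=(\textit{\roman*})]
\item We have $\mu(\|u\|_{L^2}\in I)>0$.
\item If $s>7/2$ and $\kappa<\ell^{-2}$, then
\[
\mu\big(u\in\cS,\ \|u\|_{L^2}\in I\big)>0\,.
\]
\item If $s>7/2$ and $\kappa<\lambda_2\coloneqq\min\{4,\ell^{-2}\}$, then, with $\theta=\lambda_2-\kappa$,
\[
\mu(\cS)\ge1-\frac{C}{\theta}\left(\frac{\kappa-1}{\lambda_2^{\,s}}\right)^{\theta/32},
\]
where $C$ depends only on $\ell$.
\end{enumerate}
\end{theorem}

By (\textit{i}), no superposition is needed to charge large data. The condition in (\textit{ii}) involves no unspecified small constant. For instance, if $\phi_n=\phi(n)$ for a fixed positive Schwartz function $\phi$, then $\kappa$ stays bounded as $\ell\to0$, and (\textit{ii}) applies on all sufficiently thin tori. By (\textit{iii}), $\mu(\cS)\to1$ when $\kappa\to1$, and also when $s\to\infty$ for a fixed smooth noise with $\kappa<\lambda_2$. These statements concern the set $\cS$ itself, not a neighbourhood of it, whereas $\mu_\nu(\cS)=0$ for every $\nu>0$ (see~\cite[Section~6]{Lat}).

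\begin{remark}\label{square}
Parts (\textit{ii}) and (\textit{iii}) require $\ell<1$, but they also describe measures on the square torus used in~\cite{Lat}. Take an integer $q\ge2$ and force exactly the non-zero modes of $q\Z\times\Z$. The stationary measures constructed in~\cite{Lat} from the initial datum $0$ are carried by fields that are $2\pi/q$-periodic in $x$, and Theorem~\ref{main} applies to their limits with $\ell=1/q$.
\end{remark}

\subsubsection{Rigidity near Kolmogorov flows}
The deterministic part of the proof is the following result. Let $\Pi_j$ be the orthogonal projection onto the span of the Kolmogorov flows $(\cos jy,0)$ and $(\sin jy,0)$.

\begin{theorem}\label{rigidity}
Let $j$ be an integer with $1\le j<1/\ell$. There is $\varepsilon=\varepsilon(\ell,j)>0$ such that every solution $u\in\mathcal C^0(\R_+,H^{7/2})$ of~\eqref{euler} satisfying
\begin{equation}\label{hyp}
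\sup_{T>0}\frac1T\int_0^T\|u(t)-\Pi_ju(t)\|_{H^{7/2}}^2\dd t\le\varepsilon^2\|u(0)\|_{L^2}^2
\end{equation}
is a stationary shear flow.
\end{theorem}

\subsubsection{Growth of the Sobolev norms}
In~\cite{Lat} it is proved that almost surely $\|u(t)\|_{H^\sigma}\lesssim t^\alpha$ for all $\alpha>\frac{\sigma-1}{2s-\sigma-1}$. This gives any exponent larger than $1$ for the $H^s$ norm, and any exponent larger than $\frac1{s-2}$ for $\|\nabla\xi\|_{L^\infty}$. A short argument divides both thresholds by two.

\begin{theorem}\label{growth}
Let $s>2$ and let $\mu$ be any limit measure. For $\mu$-almost every initial datum and every $\sigma\in(1,s]$, as $t\to\infty$,
\[
\|u(t)\|_{H^\sigma}=o\Big((t\log t)^{\frac{\sigma-1}{2(s-1)}}\Big)\,,\qquad\text{and, if }s>3\,,\qquad\|\nabla\xi(t)\|_{L^\infty}=o\Big((t\log t)^{\frac1{2(s-2)}}\Big)\,.
\]
\end{theorem}

\subsubsection{Limitations of the results}
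We do not decide whether the stationary solutions have mass exactly $1$. Nor do we prove that their mass is positive when $s\le7/2$ or $\kappa\ge\ell^{-2}$; the latter case includes the square torus with all modes forced. There Theorem~\ref{rigidity} fails for $j=1$, because the stream functions $\cos y+a\cos x$ are stationary for every $a$. The exponent $7/2$ is not claimed to be optimal, although the examples of Lin and Zeng~\cite{LZ} near the Couette flow suggest that rigidity fails below $5/2$.

\subsection{Existing results on the support of the limit measures}
For Kuksin's measures, which correspond to $s=2$, see~\cite{KS} and~\cite{GSV}. Related constructions are due to F\"oldes and Sy~\cite{FS} for the SQG equation and to Brze\'zniak and Ferrari~\cite{BF} in the plane. The question of concentration on stationary solutions is discussed in~\cite{GSV,BCG,FS,Lat}, and is recorded as open for Latocca's measures in~\cite{Liu}. It is a question about these particular measures: other smooth invariant measures, which ignore stationary solutions, are carried by the invariant tori of Crouseilles and Faou~\cite{CF}.

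Bedrossian, Coti Zelati and Glatt-Holtz~\cite{BCG} described the limit measures for passive scalars. The idea of playing mixing against a uniform Sobolev bound comes from that linear setting. Sznitman and Widmayer~\cite{SW} proved approximate condensation on the lowest modes, also in terms of $\cB_1/\cB_0$, for a Galerkin model with additional random stirring.

The closest predecessor of Theorem~\ref{rigidity} is due to Coti Zelati, Elgindi and Widmayer~\cite{CEW}: on the tori considered there, which include $\T^2_\ell$ for $\ell<1$, \emph{stationary} solutions that are $H^3$-close to $(\sin y,0)$ are shear flows. Our linear analysis adapts known ideas. A limiting absorption principle for the Kolmogorov flow was proved by Wei, Zhang and Zhao~\cite{WZZ} by blow-up and compactness, and Chen, Jia, Wei and Zhang~\cite{CJWZ} obtained resolvent estimates for profiles $H^4$-close to it. We need rougher profiles, with several wavelengths, so we include a proof.

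\subsection{Structure of the proof of the main results}

\subsubsection{The rigidity argument}
We linearise at the $x$-average of the initial datum and prove a smoothing estimate in the sense of Kato~\cite{Kato}. It shows that a non-shear vorticity perturbation of size $\delta$ keeps its $L^2$ norm but leaves the low frequencies, as long as the nonlinearity is negligible. By~\eqref{hyp} this cannot last longer than a time of order $\delta^{-4/5}$. On the other hand, \eqref{hyp} makes the nonlinearity negligible during that time. Hence $\delta=0$.

\subsubsection{Reaching the Kolmogorov flows}
Multiplying $\mu$ by a function of $(E,Z)$ preserves invariance. We concentrate this weight where a suitable conserved quantity is nearly minimal. The It\^o formula then forces the weighted measure to be close to eigenfunctions of the Laplacian, in mean square in $H^\sigma$ for all $\sigma<s$. If $\kappa<\ell^{-2}$ these are Kolmogorov flows, and the maximal ergodic inequality supplies~\eqref{hyp}.

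\subsubsection{Organisation of the paper}
Section~\ref{sec2} collects preliminary facts. Section~\ref{sec3} treats the linearised equation and Section~\ref{sec4} proves Theorem~\ref{rigidity}. Theorems~\ref{main} and~\ref{growth} are proved in Section~\ref{sec5}.

\section{Notation and preliminary results}\label{sec2}

\subsection{Notation}
For functions with zero mean on a two-dimensional torus we use the norms $\|f\|_{H^\sigma}=\|(-\Delta)^{\sigma/2}f\|_{L^2}$. With $u_n=(u,e_n)_{L^2}$ this gives $\|u\|_{H^\sigma}^2=\sum|n|^{2\sigma}u_n^2$ and $Z=\|u\|_{H^1}^2$. For functions of $y$ and $|k|\ge1$ we write
\[
\Delta_k=\partial_y^2-k^2\,,\qquad\|f\|_{H_k^{\pm1}}=\|(-\Delta_k)^{\pm1/2}f\|_{L^2}\,.
\]
For a function $f(x,y)$ whose $x$-average vanishes we set $N_\sigma(f)=\big\||\partial_x|^{1/2}f\big\|_{H^\sigma}$.

\subsection{Deterministic preliminaries}

\begin{lemma}\label{product}
On a rectangular torus whose non-zero $x$-frequencies satisfy $|k|\ge1$, let $f$ have zero $x$-average and let $v=(-\partial_y,\partial_x)\Delta^{-1}f$. Then
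\[
\|v_1\|_{L^2_yL^{10}_x}+\|v_2\|_{L^\infty_yL^2_x}\lesssim N_{-1}(f)\,,\qquad\|v\cdot\nabla f\|_{L^2}\lesssim N_{-1}(f)N_{11/10}(f)\,.
\]
\end{lemma}

\begin{proof}
We expand in Fourier series in $x$ and use $\|g\|_{L^\infty_y}^2\lesssim|k|^{-1}\|g\|^2_{H^1_k}$. Together with $H^{1/2}_x\subset L^{10}_x$, this gives the first estimate. Together with $H^{1/10}_x\subset L^{5/2}_x$ and $H^{3/5}_x\subset L^\infty_x$, it gives
\[
\|\partial_xf\|^2_{L^\infty_yL^{5/2}_x}+\|\partial_yf\|^2_{L^2_yL^\infty_x}\lesssim\sum_k|k|^{6/5}\|f_k\|^2_{H^1_k}\lesssim N_{11/10}(f)^2\,.
\]
The second estimate follows from the H\"older inequality.
\end{proof}

\begin{lemma}\label{singular}
Let $I$ be a compact interval or a circle. Let $p_n\to p$ in $\mathcal C^2(I,\R)$, where the zeros of $p$ are simple and interior. There is $C$ such that, for all large $n$, all real $b\ne0$ and all $\chi$,
\[
\left|\int_I\frac{\chi}{p_n-ib}\right|\le C\|\chi\|_{\mathcal C^{1/4}(I)}\,.
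\]
\end{lemma}

\begin{proof}
Fix a small $\rho>0$. Only the set $\{|p_n|\le\rho\}$ matters. On each of its boundedly many components, the substitution $t=p_n$ gives $\int_{-\rho}^\rho\tilde\chi(t)(t-ib)^{-1}\dd t$ with $\|\tilde\chi\|_{\mathcal C^{1/4}}\lesssim\|\chi\|_{\mathcal C^{1/4}}$. Subtract $\tilde\chi(0)$ and use $|\int_{-\rho}^\rho(t-ib)^{-1}\dd t|\le\pi$.
\end{proof}

\subsection{Probabilistic preliminaries}
We use the following facts from~\cite[Propositions~4.2, 4.7 and~5.2]{Lat}.

\begin{proposition}[Latocca]\label{known}
Let $s>2$. For every $\nu>0$, equation~\eqref{spde} has a stationary measure. Every stationary measure satisfies
\begin{equation}\label{balance}
\int\|u\|^2_{H^{s-1}}\dd\mu_\nu=\frac{\cB_0}2\,,\qquad\int\|u\|^2_{H^s}\dd\mu_\nu=\frac{\cB_1}2\,,\qquad\int e^{cZ}\dd\mu_\nu\le C\,,
\end{equation}
with $c,C>0$ independent of $\nu$. Limit measures exist. Each of them is carried by $H^s$, is invariant under $\Phi_t$, and satisfies $0<\int\|u\|_{H^s}^2\dd\mu\le\cB_1/2$.
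\end{proposition}

This is stated in~\cite{Lat} for $\ell=1$, which contains every rational $\ell$ by restriction to a sublattice and scaling. The proofs rely on Sobolev embeddings and on the orthogonality of $\mathbf P(u\cdot\nabla u)$ to $u$ in $L^2$ and $H^1$, and are the same for every $\ell$.

We also use the standard It\^o identities for functions of the conserved quantities, see~\cite{KS}. Writing $\partial_n=\partial/\partial u_n$, set
\[
\cA Y=\sum_n\Big(\tfrac12\phi_n^2\partial_n^2Y-|n|^{2s-2}u_n\partial_nY\Big)\,,\qquad\Gamma(Y)=\sum_n\phi_n^2(\partial_nY)^2\,.
\]
Then $\cA E=\cB_0-2\|u\|^2_{H^{s-1}}$, $\cA Z=\cB_1-2\|u\|^2_{H^s}$, and
\begin{equation}\label{chain}
\cA[h(Y)]=h'(Y)\cA Y+\tfrac12h''(Y)\Gamma(Y)\,.
\end{equation}
For $Y\in\{E,Z\}$ the nonlinearity drops out of the It\^o formula, which reads $\mathrm dY=\nu\cA Y\dd t+\sqrt\nu\sum\phi_n\partial_nY\dd\beta_n$. The It\^o formula in $\R^2$, stationarity and~\eqref{balance} therefore give
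\begin{equation}\label{ito}
\int\cA[g(E,Z)]\dd\mu_\nu=0
\end{equation}
for every $g\in\mathcal C^2([0,\infty)^2)$ with bounded first and second derivatives.

\section{The linearised equation}\label{sec3}

In this section we fix an integer $j\ge1$ and a number $k_0>1$. Functions of $y$ are defined on $\R/2\pi j\Z$, the profile $U$ is real, and constants depend only on $j$ and $k_0$. Set
\[
A=U(1+\Delta_k^{-1})\,,\qquad R=U-U''\Delta_k^{-1}\,.
\]
The Rayleigh operator $R$ coincides with $A$ when $U=\cos y$.

\subsection{A resolvent estimate}

\begin{lemma}\label{resolvent}
There are $\varepsilon_0,C>0$ such that, if $\|U-\cos\|_{\mathcal C^2}\le\varepsilon_0$, $|k|\ge k_0$, $c\in\mathbb C\setminus\R$, $f\in L^2$ and $(A-c)f=g\in H^1$, then $\|f\|_{H^{-1}_k}\le C\|g\|_{H^1_k}$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of such $(U,k,c,f,g)$ with $U\to\cos$ in $\mathcal C^2$, $\|f\|_{H_k^{-1}}=1$ and $\|g\|_{H^1_k}\to0$. We omit its index and pass to subsequences freely.

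\smallskip\noindent\textit{Step 1: an energy identity.}
Write $c=a+ib$. Replacing $(U(y),c)$ by $(-U(y+\pi),-c)$ if necessary, we assume $a\ge0$. Let $\psi=\Delta_k^{-1}f$ and $\varphi=f+\psi=\psi''-(k^2-1)\psi$. Then $\|\psi\|_{H^1_k}=1$, and the equation becomes
\begin{equation}\label{defh}
h\coloneqq(U-c)\varphi=g-c\psi\,.
\end{equation}
The number $Q\coloneqq-\int\varphi\bar\psi=\|\psi'\|_{L^2}^2+(k^2-1)\|\psi\|_{L^2}^2$ lies in $[1-k_0^{-2},1]$, and $|\int g\bar\varphi|\le\|g\|_{H^1_k}$. Multiplying~\eqref{defh} by $\bar\varphi$ gives $\int(U-c)|\varphi|^2=cQ+o(1)$, that is,
\begin{equation}\label{reim}
b\big(\|\varphi\|_{L^2}^2+Q\big)\to0\,,\qquad\int(U-a)|\varphi|^2=aQ+o(1)\,.
\end{equation}
Hence $b\to0$ and eventually $a<\max U$. We may assume $a\to a_\infty\in[0,1]$, and $h$ is bounded in $H_k^1$. If $a_\infty=0$, then $h\to0$ in $H^1$, and Lemma~\ref{singular} gives $Q=-\int h\bar\psi/(U-c)\to0$, which is impossible. Thus $a_\infty>0$.

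Since $U$ is strictly concave on each component of $\{\cos y>a_\infty/2\}$, the set $\{U>a\}$ consists of at most $j$ intervals $(y_0-r,y_0+r)$. Their centres converge to distinct multiples of $2\pi$, and their radii converge to $r_\infty=\arccos a_\infty\in[0,\pi/2)$. In particular the doubled intervals are disjoint. We will show for each of them that, along a subsequence,
\begin{equation}\label{goal}
\limsup J\le0\,,\qquad\text{where }J\coloneqq\int_{|y-y_0|<2r}(U-a)|\varphi|^2\dd y\,.
\end{equation}
As $U\le a$ elsewhere, this contradicts the second relation in~\eqref{reim}.

\smallskip\noindent\textit{Step 2: rescaling.}
Since $|U''|\le2$, we have $J\le r^2\|\varphi\|_{L^2}^2$. By~\eqref{reim} this proves~\eqref{goal}, unless $\beta\coloneqq b/r^2\to0$. Assume the latter, and define for $z\in\R$
\[
p(z)=\frac{U(y_0+rz)-a}{r^2}\,,\qquad H(z)=\frac{h(y_0+rz)}{\sqrt r}\,,\qquad G(z)=\frac{g(y_0+rz)}{\sqrt r}\,.
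\]
We have $p(\pm1)=0$ and $p''\to-\cos(r_\infty z)$ locally uniformly. So $p$ converges in $\mathcal C^2_{\rm loc}$ to
\[
p_\infty(z)=\frac{\cos(r_\infty z)-\cos r_\infty}{r_\infty^2}\,,
\]
which means $(1-z^2)/2$ if $r_\infty=0$. The zeros of $p_\infty$ are simple. It is positive for $|z|<1$ and negative for $1<|z|<L$, where $L=2\pi/r_\infty-1\in(3,\infty]$.

On every compact interval $I$, the bound on $h$ and the first relation in~\eqref{reim} become
\begin{equation}\label{scaled}
\limsup\int_I\big(|H'|^2+k^2r^2|H|^2\big)\le C_I\,,\qquad\int_I\frac{|\beta||H|^2}{p^2+\beta^2}\to0\,.
\end{equation}
If $r_\infty=0$, then $C_I$ does not depend on $I$. Each zero of $p_\infty$ is a limit of zeros $z_*$ of $p$, and $|p|\lesssim|\beta|$ for $|z-z_*|\le|\beta|$. By~\eqref{scaled} the mean of $|H|^2$ over this interval tends to $0$. The local $\mathcal C^{1/2}$ seminorms of $H$ are bounded, so $H(z_*)\to0$. We may therefore assume that $H\to H_\infty$ weakly in $H^1_{\rm loc}$ and strongly in $\mathcal C^{1/4}_{\rm loc}$, where $H_\infty$ vanishes at all zeros of $p_\infty$. Since
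\[
J=\operatorname{Re}\int_{-2}^2\frac{|H|^2}{p-i\beta}\dd z\,,
\]
Lemma~\ref{singular} reduces~\eqref{goal} to showing that $H_\infty=0$ on $(-L,L)$.

\smallskip\noindent\textit{Step 3: the limit vanishes.}
If $|k|r\to\infty$ this follows from~\eqref{scaled}. Otherwise we may assume $(k^2-1)r^2\to\alpha\in[0,\infty)$. Applying $\partial_y^2-(k^2-1)$ to $c\psi=g-h$ and rescaling, we get
\[
\frac{cH}{p-i\beta}=\big(\partial_z^2-(k^2-1)r^2\big)(G-H)\,.
\]
The terms in $G$ tend to $0$ as distributions, because $G'$ and $krG$ tend to $0$ in $L^2_{\rm loc}$. So does $(H-H_\infty)/(p-i\beta)$, by Lemma~\ref{singular}. On compact subsets of $(-L,L)$ we have $|p|\gtrsim|1-z^2|$ and $|H_\infty|\lesssim|1-z^2|^{1/2}$, so $H_\infty/(p-i\beta)\to H_\infty/p_\infty$ in $L^1_{\rm loc}$. Hence
\[
H_\infty''=\Big(\alpha-\frac{a_\infty}{p_\infty}\Big)H_\infty\in L^1_{\rm loc}(-L,L)\,,
\]
and in particular $H_\infty\in\mathcal C^1(-L,L)$.

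On $(1,L)$ the coefficient is positive, so $|H_\infty|^2$ is convex. It vanishes at $1$. If $L<\infty$ it vanishes at $L$, and if $L=\infty$ it is $o(z)$ at infinity because $H_\infty'\in L^2(\R)$. In both cases $H_\infty=0$ on $[1,L)$. The same argument applies on $(-L,-1]$.

It follows that $H_\infty(1)=H_\infty'(1)=0$. Fix $z_0\in(-1,1)$ and let $m(z)=\max_{[z,1]}|H_\infty'|$. On $[z_0,1)$ we have $|H_\infty''(z)|\lesssim|H_\infty(z)|/(1-z)\le m(z)$. Thus $m(z)\lesssim\int_z^1m$, and the Gr\"onwall lemma gives $m=0$. This completes the proof.
\end{proof}

\subsection{A smoothing estimate}
The next proof is Kato's argument for smooth perturbations~\cite{Kato}.

\begin{proposition}\label{smoothing}
There are $\varepsilon_1>0$ and $C_0\ge1$ such that, if $\|U-\cos\|_{H^3}\le\varepsilon_1$ and $|k|\ge k_0$, then
\[
\sup_{\tau\in\R}\|e^{-i\tau R}f_0\|_{L^2}+\|e^{-i\tau R}f_0\|_{L^2_\tau(\R,H_k^{-1})}\le C_0\|f_0\|_{L^2}\,.
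\]
\end{proposition}

\begin{proof}
By complex conjugation it suffices to treat $\tau\ge0$. The symbol of $1+\Delta_k^{-1}$ lies in $[1-k_0^{-2},1]$. Hence $(f,g)_*=((1+\Delta_k^{-1})f,g)_{L^2}$ is an equivalent scalar product, and $A$ is self-adjoint for it. For $F\in L^2(\R_+,H^1_k)$ let
\[
\mathcal DF(\tau)=\int_0^\tau e^{-i(\tau-\tau')A}F(\tau')\dd\tau'\,.
\]
For $b>0$ the function $f_b=\mathbf 1_{\tau>0}e^{-b\tau}\mathcal DF$ belongs to $L^2(\R,L^2)$ and solves $(\partial_\tau+b+iA)f_b=\mathbf 1_{\tau>0}e^{-b\tau}F$. We take the Fourier transform in $\tau$, apply Lemma~\ref{resolvent} and the Plancherel theorem, and let $b\to0$. This bounds the first term in
\begin{equation}\label{retarded}
\|\mathcal DF\|_{L^2H_k^{-1}}+\|\mathcal DF\|_{L^\infty L^2}\lesssim\|F\|_{L^2H^1_k}\,.
\end{equation}
The second term is then bounded by integrating $\partial_\tau\|\mathcal DF\|_*^2=2\operatorname{Re}(\mathcal DF,F)_*$. Next,
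\[
\int_0^T\big(F(\tau),e^{-i\tau A}f_0\big)_*\dd\tau=\big(\mathcal DF(T),e^{-iTA}f_0\big)_*\,,
\]
so by duality $\|e^{-i\tau A}f_0\|_{L^2H_k^{-1}}\lesssim\|f_0\|_{L^2}$.

Finally, $f=e^{-i\tau R}f_0$ satisfies $f=e^{-i\tau A}f_0+\mathcal DF$ with $F=i(U+U'')\Delta_k^{-1}f$, and
\[
\|F\|_{H^1_k}\lesssim\|U+U''\|_{H^1}\|f\|_{H_k^{-1}}\lesssim\varepsilon_1\|f\|_{H_k^{-1}}\,.
\]
We apply~\eqref{retarded} on $[0,T]$, absorb this term for $\varepsilon_1$ small, and let $T\to\infty$.
\end{proof}

\section{Rigidity near Kolmogorov flows}\label{sec4}

\begin{proof}[Proof of Theorem~\ref{rigidity}]
Implicit constants depend only on $\ell$ and $j$. We may assume $u\ne0$.

\smallskip\noindent\textit{Step 1: normalisation.}
Letting $T\to0$ in~\eqref{hyp} gives $\|u(0)-\Pi_ju(0)\|_{H^{7/2}}\le\varepsilon\|u(0)\|_{L^2}$. Dilate $(t,x,y)$ by the factor $j$. Then $y\in\R/2\pi j\Z$, the non-zero $x$-frequencies satisfy $|k|\ge k_0\coloneqq1/(j\ell)>1$, and $\Pi_j$ becomes the projection $\Pi$ onto the span of $(\cos y,0)$ and $(\sin y,0)$. After a translation in $y$ and a scaling $u\mapsto\lambda u(\lambda t)$ with $\lambda>0$, we have $\Pi u(0)=(\cos y,0)$.

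Let $(U(y),0)$ be the $x$-average of $u(0)$. Write
\[
v\coloneqq u-(U,0)=(V(t,y),0)+\tilde v\,,\qquad w\coloneqq\nabla\wedge v=-\partial_yV+\tilde w\,,
\]
where $\tilde v$ and $\tilde w$ have zero $x$-average. Then $V(0)=0$. With $\delta\coloneqq\|\tilde w(0)\|_{L^2}$ we have
\[
\|U-\cos\|_{H^{7/2}}+\delta\lesssim\varepsilon\,.
\]
If $\delta=0$, then $u$ is a stationary shear flow. We assume $\delta>0$ and derive a contradiction.

\smallskip\noindent\textit{Step 2: linear bounds.}
The vorticity equation is
\[
\partial_tw+U\partial_xw-U''\partial_x\Delta^{-1}w=-v\cdot\nabla w\,.
\]
On functions with zero $x$-average, the left-hand side generates a group $S(t)$ which acts on the $k$-th mode as $e^{-iktR}$. For $\varepsilon$ small, Proposition~\ref{smoothing} with $\tau=kt$ and summation over $k$ give
\[
\sup_{t\in\R}\|S(t)f\|_{L^2}\le C_0\|f\|_{L^2}\,,\qquad\|N_{-1}(S(t)f)\|_{L^2_t(\R)}\le C_0\|f\|_{L^2}\,.
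\]
Let $T\in(0,\infty]$ be maximal such that
\begin{equation}\label{bootstrap}
\int_0^T\|v\cdot\nabla w\|_{L^2}\dd t\le\frac\delta{2C_0}\,.
\end{equation}
We abbreviate $N_\sigma=N_\sigma(\tilde w(t))$. The Duhamel formula, used forward from time $0$ and backward from time $t$, and the Minkowski inequality yield
\begin{equation}\label{linear}
\frac\delta{2C_0}\le\|\tilde w(t)\|_{L^2}\le2C_0\delta\quad(0\le t<T)\,,\qquad\|N_{-1}\|_{L^2(0,T)}\le2C_0\delta\,.
\end{equation}

\smallskip\noindent\textit{Step 3: the mean flow.}
Averaging~\eqref{euler} in $x$ gives $\partial_tV=-\partial_y\langle\tilde v_1\tilde v_2\rangle_x$. By Lemma~\ref{product} and~\eqref{linear}, for $t<T$,
\[
\|V(t)\|_{H^{-1}}\lesssim\int_0^T\|\tilde v_1\|_{L^2}\|\tilde v_2\|_{L^\infty_yL^2_x}\dd t'\lesssim\delta^2\,.
\]
The conservation of enstrophy reads $\|U'+\partial_yV\|_{L^2}^2+\|\tilde w\|_{L^2}^2=\|U'\|_{L^2}^2+\delta^2$. Therefore $\|\partial_yV\|_{L^2}^2\le\delta^2+2\|U''\|_{H^1}\|V\|_{H^{-1}}\lesssim\delta^2$. By interpolation $\|V\|_{L^2}\lesssim\delta^{3/2}$, and we obtain
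\begin{equation}\label{mean}
\|w(t)\|_{L^2}\lesssim\delta\,,\qquad\|V(t)\|_{L^\infty}\lesssim\delta^{5/4}\qquad(0\le t<T)\,.
\end{equation}

\smallskip\noindent\textit{Step 4: an upper bound for $T$.}
Let $M(t)=\|w(t)\|_{H^{5/2}}=\|v(t)\|_{H^{7/2}}$. Splitting $v=\Pi v+(1-\Pi)v$ and using~\eqref{mean}, we find $M\lesssim\varepsilon+\|u-\Pi u\|_{H^{7/2}}$. So~\eqref{hyp} gives $\int_0^{T'}M^2\lesssim T'$ for every finite $T'\le T$. By interpolation, $\|\tilde w\|_{L^2}\le\|\tilde w\|_{H^{-1}}^{5/7}M^{2/7}\le N_{-1}^{5/7}M^{2/7}$. Hence~\eqref{linear} and the H\"older inequality imply
\[
T'\delta^2\lesssim\int_0^{T'}\|\tilde w\|^2_{L^2}\dd t\lesssim\delta^{10/7}(T')^{2/7}\,.
\]
It follows that
\begin{equation}\label{time}
T\lesssim\delta^{-4/5}\,,\qquad\|M\|_{L^2(0,T)}\lesssim T^{1/2}\lesssim\delta^{-2/5}\,.
\end{equation}
In particular $T$ is finite and equality holds in~\eqref{bootstrap}.

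\smallskip\noindent\textit{Step 5: the nonlinear term.}
Since $N_2\le M$, we have $N_\sigma\le N_{-1}^{(2-\sigma)/3}M^{(1+\sigma)/3}$ for $-1\le\sigma\le2$. By~\eqref{linear} and~\eqref{time},
\[
\|N_\sigma\|_{L^2(0,T)}\lesssim\delta^{(8-7\sigma)/15}\,.
\]
Moreover $\|\partial_y^2V\|_{L^2}\le\|w\|_{H^1}\lesssim\delta^{3/5}M^{2/5}$. We decompose
\[
v\cdot\nabla w=\tilde v\cdot\nabla\tilde w-\tilde v_2\,\partial_y^2V+V\partial_x\tilde w\,.
\]
With time norms taken over $(0,T)$, Lemma~\ref{product} and~\eqref{mean} give
\begin{align*}
\|\tilde v\cdot\nabla\tilde w\|_{L^1L^2}&\lesssim\|N_{-1}\|_{L^2}\|N_{11/10}\|_{L^2}\lesssim\delta^{1+1/50}\,,\\
\|\tilde v_2\,\partial_y^2V\|_{L^1L^2}&\lesssim\delta^{3/5}\|N_{-1}\|_{L^2}\|M^{2/5}\|_{L^2}\lesssim\delta^{8/5}T^{1/2}\lesssim\delta^{6/5}\,,\\
\|V\partial_x\tilde w\|_{L^1L^2}&\lesssim\delta^{5/4}T^{1/2}\|N_{1/2}\|_{L^2}\lesssim\delta^{5/4-2/5+3/10}=\delta^{23/20}\,.
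\end{align*}
Equality in~\eqref{bootstrap} now gives $\delta\lesssim\delta^{51/50}$. As $0<\delta\lesssim\varepsilon$, this is impossible for $\varepsilon$ small.
\end{proof}

\begin{corollary}\label{measures}
Let $1\le j<1/\ell$. Every finite $\Phi_t$-invariant measure $m$ on $H^{7/2}\setminus\{0\}$ satisfies
\[
m(u\notin\cS)\le\varepsilon(\ell,j)^{-2}\int\frac{\|u-\Pi_ju\|^2_{H^{7/2}}}{E(u)}\dd m\,.
\]
\end{corollary}

\begin{proof}
Let $f$ be the integrand and $f^*=\sup_{T>0}\frac1T\int_0^Tf\circ\Phi_t\dd t$. Since $E$ is conserved, Theorem~\ref{rigidity} says that $f^*>\varepsilon^2$ outside $\cS$. The maximal ergodic inequality gives $m(f^*>\varepsilon^2)\le\varepsilon^{-2}\int f\dd m$.
\end{proof}

\section{Proof of the main results}\label{sec5}

\subsection{Weighting a limit measure by conserved quantities}

\begin{proposition}\label{tilt}
Let $s>2$, let the noise be non-degenerate, let $\mu$ be a limit measure and let $E_0>0$. There are an eigenvalue $\lambda\le\kappa$ of $-\Delta$ and invariant probability measures $\mu^\eta\ll\mu$, $0<\eta\le1$, with the following properties. The energy is bounded below on the support of $\mu^\eta$ by a positive constant independent of $\eta$. Moreover, for $1\le\sigma<s$,
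\[
\lim_{\eta\to0}\int\operatorname{dist}_{H^\sigma}(u,K)^2\dd\mu^\eta=0\,,\qquad\text{where }K=\{u:-\Delta u=\lambda u,\ E(u)=E_0\}\,.
\]
\end{proposition}

\begin{proof}
Since $(|n|^{2s-2}-\kappa^{s-1})(|n|^2-\kappa)\ge0$, we have
\[
\kappa^{s-1}(Z-\kappa E)\le\|u\|_{H^s}^2-\kappa\|u\|_{H^{s-1}}^2\,.
\]
By~\eqref{balance}, $\int(Z-\kappa E)\dd\mu_\nu\le0$, and the exponential moment lets us pass to the limit. As $\mu\ne\delta_0$, it follows that $\mu(u\ne0,\ Z\le\kappa E)>0$. Define
\[
Y=\frac ZE+\vartheta\log^2\frac E{E_0}\,,\qquad Y(0)=+\infty\,,\qquad\lambda=\operatorname*{ess\,inf}_\mu Y\,.
\]
We fix $\vartheta>0$ so small that $\lambda$ is less than the first eigenvalue exceeding $\kappa$.

On the set $\{Y\le\lambda+1\}$, both $E$ and $Z$ stay in a compact subset of $(0,\infty)$. On this set $\Gamma(Y)$ and the second order terms of $\cA Y$ are bounded, and $\Gamma(Y)$ is continuous for the $H^1$ topology. Since $\partial Y/\partial Z=1/E$, interpolation gives on the same set
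\[
-\cA Y\ge\frac2E\|u\|_{H^s}^2-C\|u\|_{H^{s-1}}^2-C\ge c\|u\|_{H^s}^2-C'\,.
\]
Let $\rho=(\lambda+\eta-Y)_+$. Then $\rho^3/3$ is a compactly supported $\mathcal C^2$ function of $(E,Z)$, and $\cA[\rho^3/3]=-\rho^2\cA Y+\rho\,\Gamma(Y)$ by~\eqref{chain}. Hence~\eqref{ito} yields
\[
\int\big(c\rho^2\|u\|_{H^s}^2+\rho\,\Gamma(Y)\big)\dd\mu_\nu\le C'\int\rho^2\dd\mu_\nu\,,
\]
with constants independent of $\nu$ and $\eta$. On $H^1$, the left integrand is non-negative and lower semicontinuous, and the right one is bounded and continuous. So the inequality also holds for $\mu$.

By the definition of $\lambda$ we have $\int\rho^2\dd\mu>0$, and $\rho\le\eta$ holds $\mu$-almost everywhere. Set $\mu^\eta=\rho^2\mu/\int\rho^2\dd\mu$. This measure is invariant because $\rho$ is conserved. It is carried by the closed set $\{\lambda\le Y\le\lambda+\eta\}$, and
\[
\int\|u\|_{H^s}^2\dd\mu^\eta\le C'/c\,,\qquad\int\Gamma(Y)\dd\mu^\eta\le C'\eta\,.
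\]
The family $(\mu^\eta)$ is therefore tight in $H^\sigma$, and its limit points as $\eta\to0$ are carried by $\{Y=\lambda,\ \Gamma(Y)=0\}$. In particular this set is not empty. Since all $\phi_n$ are non-zero, each of its points satisfies
\[
\partial_nY=\frac{2u_n}E\Big(|n|^2-\frac ZE+2\vartheta\log\frac E{E_0}\Big)=0\qquad\text{for all }n\,.
\]
Multiplying by $u_n$ and summing gives $E=E_0$. Then $Z/E=\lambda$ and $-\Delta u=\lambda u$. Thus $\lambda$ is an eigenvalue, $\lambda\le\kappa$ by the choice of $\vartheta$, and all limit points are carried by $K$. Finally, $\operatorname{dist}_{H^\sigma}(u,K)^2$ is uniformly integrable, because $\|u\|_{H^\sigma}^2\le E^{1-\sigma/s}\|u\|_{H^s}^{2\sigma/s}$. The convergence follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} (\textit{i}) and (\textit{ii})]
Apply Proposition~\ref{tilt} with $\sqrt{E_0}\in I$. Then $\mu^\eta(\|u\|_{L^2}\in I)\to1$, and (\textit{i}) follows since $\mu^\eta\ll\mu$.

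If $\kappa<\ell^{-2}$, every $n$ with $|n|^2=\lambda$ has first component $0$. So $\lambda=j^2$ with $1\le j<1/\ell$, and $K$ lies in the range of $\Pi_j$. If moreover $s>7/2$, Corollary~\ref{measures} and Proposition~\ref{tilt} give
\[
\mu^\eta(u\notin\cS)\le C\int\operatorname{dist}_{H^{7/2}}(u,K)^2\dd\mu^\eta\longrightarrow0\,.
\]
For small $\eta$ the set $\{u\in\cS,\ \|u\|_{L^2}\in I\}$ thus has positive measure for $\mu^\eta$, hence for $\mu$.
\end{proof}

\subsection{The quantitative estimate}

\begin{proof}[Proof of Theorem~\ref{main} (\textit{iii})]
Here $C$ depends only on $\ell$. Dividing $u$ and $\phi_n$ by $\sqrt{\cB_0}$ preserves the equalities in~\eqref{balance}, the identity~\eqref{ito} and the invariance of $\mu$. So we assume $\cB_0=1$ and $\cB_1=\kappa$.

Since $\ell<1$, the first eigenvalue of $-\Delta$ is $1$, its eigenspace is the range of $\Pi_1$, and the second eigenvalue is $\lambda_2$. Set
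\[
F=\|u-\Pi_1u\|_{H^{7/2}}^2\,,\qquad\zeta=(\kappa-1)\lambda_2^{-s}\in(0,1)\,.
\]
For $|n|^2\ge\lambda_2$ we have $|n|^7\le C\lambda_2^{-s}(|n|^{2s}-|n|^{2s-2})$. By~\eqref{balance} and lower semicontinuity,
\begin{equation}\label{F}
\int F\dd\mu_\nu\le C\zeta\,,\qquad\int F\dd\mu\le C\zeta\,.
\end{equation}
To apply Corollary~\ref{measures} we must show that the energy is rarely small. We use the conserved quantity $W=\lambda_2E-Z=\sum(\lambda_2-|n|^2)u_n^2$. Its coefficients are positive only for $|n|=1$, so
\[
\cA W=\theta-2\sum_n|n|^{2s-2}(\lambda_2-|n|^2)u_n^2\ge\theta-2W\,.
\]
Since $\phi_n^2\,\big|\lambda_2-|n|^2\big|\le\max\{\lambda_2,\kappa\}\le4$, we also have
\[
\Gamma(W)\le16\sum_n\big|\lambda_2-|n|^2\big|\,u_n^2\le16(W+2F)\,.
\]
Let $r>0$ and $\gamma=\theta/16\in(0,1)$, and choose $h$ with $h'(z)=(r^2+z_+^2)^{-\gamma/2}$. Then
\[
\tfrac12|h''(W)|\,\Gamma(W)\le8\gamma h'(W)\frac{W_+(W_++2F)}{r^2+W_+^2}\le\frac\theta2h'(W)\Big(1+\frac Fr\Big)\,.
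\]
Inserting these bounds in~\eqref{chain} and~\eqref{ito}, we get
\[
\int h'(W)\dd\mu_\nu\le\frac4\theta\int W_+^{1-\gamma}\dd\mu_\nu+r^{-1-\gamma}\int F\dd\mu_\nu\le\frac8\theta+C\zeta r^{-1-\gamma}\,,
\]
where we used $\int W_+\dd\mu_\nu\le4\int E\dd\mu_\nu\le2$. On the open set $\{W<r\}$ we have $h'(W)\ge r^{-\gamma}/2$. Passing to the limit in $\nu$ gives
\[
\mu(W<r)\le16\,\theta^{-1}r^\gamma+C\zeta/r\,.
\]
The restriction of $\mu$ to $\{W\ge r\}$ is invariant, and $E\ge r/4$ there. By Corollary~\ref{measures} with $j=1$ and~\eqref{F}, $\mu(u\notin\cS,\ W\ge r)\le C\zeta/r$. We add the two bounds and take $r=\zeta^{1/2}$ to obtain $\mu(u\notin\cS)\le C\theta^{-1}\zeta^{\theta/32}$.
\end{proof}

\subsection{Growth of the Sobolev norms}

\begin{proof}[Proof of Theorem~\ref{growth}]
Let $X(t)=e^2+\|u(t)\|_{H^s}^2$. By the Birkhoff ergodic theorem, $\frac1t\int_0^tX$ has a finite limit for $\mu$-almost every $u_0$. For such data, $\int_t^{t+1}X=o(t)$.

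The energy estimate of~\cite{KP} and the logarithmic inequality of~\cite{BKM} read
\[
|X'|\lesssim\|\nabla u\|_{L^\infty}X\,,\qquad\|\nabla u\|_{L^\infty}\lesssim(1+\|\xi\|_{L^\infty})\log X\,.
\]
Since $\|\xi\|_{L^\infty}$ is conserved, the function $g=X/\log X$ satisfies $g+|g'|\le C(u_0)X$. Hence
\[
g(t)\le\int_t^{t+1}(g+|g'|)=o(t)\,.
\]
This implies $\log X=O(\log t)$, and then $X(t)=o(t\log t)$. The theorem follows from the conservation of $\|u\|_{H^1}$ and $\|\xi\|_{L^\infty}$, and from the interpolation inequalities
\[
\|u\|_{H^\sigma}\le\|u\|_{H^1}^{\frac{s-\sigma}{s-1}}\|u\|_{H^s}^{\frac{\sigma-1}{s-1}}\,,\qquad\|\nabla\xi\|_{L^\infty}\lesssim\|\xi\|_{L^\infty}^{\frac{s-3}{s-2}}\|u\|_{H^s}^{\frac1{s-2}}\quad(s>3)\,.\qedhere
\]
\end{proof}

\end{document}
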